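# A test for stationarity with finite sample level and minimax optimal power

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how small a departure from stationarity can be detected in a time series of length $T$, and how the answer depends on the serial dependence permitted under the null hypothesis. We construct one test which requires no choice of window width or bandwidth and no bootstrap. It keeps its level at every sample size for every stationary Gaussian process, whatever its spectral measure. It also does so for every strictly stationary process whose $\beta$-mixing coefficients obey a prescribed bound, without moment conditions. The test detects local alternatives converging at any rate slower than $T^{-1/2}$. Over anisotropic Hölder classes of time varying spectral densities, it attains the minimax separation rate up to logarithmic factors without knowledge of the smoothness. Under polynomial mixing this rate has three regimes. If mixing is fast enough, the loss is a power of $\log\log T$ which no adaptive test can avoid.

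*Keywords:* adaptive test; $\beta$-mixing; locally stationary process; minimax separation rate; self-normalization; spectral density.

## 1. Introduction

Stationarity is the working assumption behind most methods of time series analysis. The locally stationary processes of Dahlhaus [8] provide a framework for checking it. Such a process has a time varying spectral density $f(u,\lambda)$, and one asks whether $f$ depends on the rescaled time $u$.

Many tests have been proposed since the work of Priestley and Subba Rao [19], among them [23, 16, 11, 9, 7]. Preuß, Vetter and Dette [18] introduced a Kolmogorov–Smirnov test for Gaussian linear processes. It needs one window width and an autoregressive bootstrap, and it detects alternatives $f_0(\lambda)+\delta_Th(u,\lambda)$ whenever $\delta_T\sqrt T\to\infty$. Puchstein and Preuß [20] removed the window width. Ding and Zhou [10] developed a sieve test of correlation stationarity for nonlinear processes, and Paparoditis and Preuß [17] compared several tests along different sequences of local alternatives. These procedures are justified asymptotically, under regularity conditions on the null process. To our knowledge, it has remained open for which null hypotheses stationarity can be tested with a guaranteed level, and what power is then possible.

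The present paper addresses both questions. Suppose that the time varying part of $f$ has Hölder smoothness $s_1$ in time and $s_2$ in frequency, with $1/s_1+1/s_2<4$. Let the null hypothesis consist of all stationary Gaussian processes and all strictly stationary processes with $\beta(k)\le Lk^{-a}$. We show that the smallest detectable $L_2$ distance from stationarity is, up to logarithmic factors, $T^{-\min(\kappa_0,\kappa_1,\kappa_2)}$, where

$$
\kappa_0=\frac1{2+\frac1{2s_1}+\frac1{2s_2}},\qquad
\kappa_1=\frac{1+a}{2+\frac{1+a}{s_1}+\frac1{2s_2}},\qquad
\kappa_2=\frac{a(2s_1+1)}{2(1+a)}. \tag{1.1}
$$

One test attains this rate for all such $(s_1,s_2)$, and it retains the $T^{-1/2}$ property of [18].

The exponent $\kappa_0$ is familiar from signal detection in bivariate white noise [15]. For very smooth Gaussian models it is to be expected from the asymptotic equivalence theorem of Butucea, Meister and Rohde [5]. Related minimax results concern white noise against stationary Gaussian alternatives [6], and constant volatility with independent Gaussian increments [4]. The exponents $\kappa_1$ and $\kappa_2$ arise because a stationary process can imitate non-stationarity, either through weak persistent fluctuations or through rare excursions. They quantify a difficulty known qualitatively for ergodic processes [21].

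The test is built from an array indexed by time and frequency. Under Gaussian stationarity the frequencies can be given independent random signs, and under mixing the times can. Several ingredients are borrowed:

- the two-way layout goes back to [19], and randomization in the frequency domain is used for surrogate data [3];
- self-normalization under sign symmetry is due to Efron [12], and its use on nearly independent groups is in the spirit of [14];
- the comparison of large positive and large negative values is as in [1];
- the lower bounds against white noise follow Ingster [15] and Spokoiny [22].

Section 2 defines the statistic and Section 3 its critical values. Section 4 contains the results on power. All proofs are given in the Appendix.

## 2. The test statistic

We observe $X_1,\dots,X_T$ and fix a level $\alpha\in(0,1)$. The Euclidean norm is denoted by $|\cdot|$. Put $q=\lceil 8\log(4T/\alpha)\rceil$. A *scale* is a pair $(M,K)$ of elements of $\{2,4,8,\dots\}$ such that

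$$N:=2^{\lfloor\log_2T\rfloor}/M\ \ge\ 200qK .$$

The test uses all scales.

Let $\upsilon_m$ be the uniform distribution on $\{-m,\dots,m\}$. The taper $w$ is the convolution of the indicator of $\{N/4+1,\dots,3N/4\}$ with $\upsilon_{N/8}$ and with $q$ copies of $\upsilon_{\lfloor N/(8q)\rfloor}$. It is supported on $\{1,\dots,N\}$ and satisfies

$$
w_t=w_{N+1-t}\in[0,1],\qquad \sum_tw_t=N/2,\qquad |w|^2\ge N/4,\qquad |w_{t+1}-w_t|\le4/N. \tag{2.1}
$$

Write $\hat w(\omega)=\sum_tw_te^{-\mathrm i\omega t}$. Since $|\hat\upsilon_m(\omega)|\le\pi/((2m+1)|\omega|)$ and $64qK/N<e^{-1}$,

$$
|\hat w(\omega)|\le\tfrac N2e^{-q}\qquad\text{for }\pi/(8K)\le|\omega|\le\pi. \tag{2.2}
$$

Divide $(0,\pi]$ into the bands $\Lambda_b=((b-1)\pi/(2K),\,b\pi/(2K)]$, $b=1,\dots,2K$. The half-open middle half of $\Lambda_b$ contains a set $\Lambda_b^\circ$ of $n=N/(8K)$ Fourier frequencies $2\pi l/N$. For a block $B$ of $N$ consecutive times with observations $X_B=(X_{B,1},\dots,X_{B,N})$, we average the tapered local periodogram over $\Lambda^\circ_b$:

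$$
\hat f(B,b)=\frac1{2\pi|w|^2n}\sum_{\lambda\in\Lambda_b^\circ}\Big|\sum_{t=1}^Nw_tX_{B,t}e^{-\mathrm i\lambda t}\Big|^2 .
$$

This quantity does not change if the order of $X_B$ is reversed.

Now choose a *centre* $t_0\in\{1,\dots,T\}$ and put $J=\lfloor\min(t_0,T-t_0)/(4N)\rfloor$. Scales with $J=0$ are ignored at this centre. For $i=1,\dots,2J$ consider the mirrored blocks

$$
B_i^+=\{t_0+(2i-1)N+1,\dots,t_0+2iN\},\qquad B_i^-=2t_0+1-B_i^+ .
$$

Any two of these blocks are separated by at least $N$ observations. Set

$$
D_{i,b}=\hat f(B_i^+,b)-\hat f(B_i^-,b),\qquad \xi_{jk}=D_{2j-1,2k-1}\,D_{2j,2k}\qquad(j\le J,\ k\le K).
$$

Under a smooth alternative, $\xi_{jk}$ estimates the squared difference of $f$ at two mirrored times. Its two factors share neither a block nor a band. The test is based on the marginal averages

$$
U_j=\frac1K\sum_{k=1}^K\xi_{jk},\qquad V_k=\frac1J\sum_{j=1}^J\xi_{jk}.
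$$

## 3. Calibrating the test statistic

For a strictly stationary process, $\beta(k)$ is the total variation distance between the joint law of $(X_t)_{t\le0}$ and $(X_t)_{t\ge k}$ and the product of their laws. Let $\beta_0:\mathbb N\to[0,\infty)$ be the bound on these coefficients which is to be part of the null hypothesis. For each scale put

$$
\alpha_{M,K}=\frac{\alpha}{300(\log_2M\,\log_2K)^2},\qquad x=\sqrt{2\log(1/\alpha_{M,K})},\qquad r=\Big\lfloor\frac{M\beta_0(N)}{\alpha_{M,K}}\Big\rfloor .
$$

Then $\sum\alpha_{M,K}\le\alpha/96$. Let $\mathrm{top}_r(U)$ be the sum of the $\min(r,J)$ largest of the $|U_j|$. Consider the conditions

$$
\sum_kV_k>x|V|+T^{-2}\max_tX_t^4, \tag{F}
$$

$$
\sum_jU_j>x|U|+4\,\mathrm{top}_r(U), \tag{T1}
$$

$$
\#\{j:U_j\ge\tau\}-2\,\#\{j:U_j\le-\tau\}>3r+\tfrac32x^2\quad\text{for some }\tau>0. \tag{T2}
$$

A centre is *flagged* if (F) holds at some scale and, in addition, (T1) or (T2) holds at some scale. The two scales may differ. **The test rejects stationarity if at least $T/32$ centres are flagged.**

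**Theorem 3.1.** *For every $T$, the test rejects with probability at most $\alpha$ in each of the following cases:*

*(a) $(X_t)$ is a stationary Gaussian process, with arbitrary mean and spectral measure;*

*(b) $(X_t)$ is strictly stationary and $\beta(k)\le\beta_0(k)$ for all $k\ge200q$.*

**Remark 3.2.** Case (a) includes long memory, spectral lines and autoregressive roots arbitrarily close to the unit circle. Case (b) needs neither moments nor linearity. With the choice $\beta_0(k)=1/k$, every process with summable mixing coefficients satisfies (b) for all large $T$. By (1.1) and Theorem 4.2 below, this choice does not affect the rate when $s_1\ge1/2$.

## 4. Power properties

### 4.1. The alternatives

All functions of $\lambda$ are even and $2\pi$-periodic, and $\|\psi\|^2=\pi^{-1}\int_0^\pi\psi^2$. As in [9], we measure the deviation from stationarity by

$$
\rho(f)^2=\int_0^1\Big\|f(u,\cdot)-\int_0^1f(v,\cdot)\,dv\Big\|^2du .
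$$

The $C^\sigma$ norm is the sum of the sup norms of the derivatives of order less than $\sigma$ and the Hölder seminorm, with exponent $\sigma-\lceil\sigma\rceil+1$, of the highest one. For $s=(s_1,s_2)$, let $\mathcal H(s,\ell)$ be the set of functions $h$ with $\|h(\cdot,\lambda)\|_{C^{s_1}}\le\ell$ and $\|h(u,\cdot)\|_{C^{s_2}}\le\ell$ for all $\lambda$ and all $u\in[0,1]$. Fix $L\ge2$.

**Assumption 4.1.** The vector $X=(X_1,\dots,X_T)$ is centred, and $f(u,\lambda)=f_0(\lambda)+h(u,\lambda)$ with $f_0$ measurable, $|f_0|\le L$ and $h\in\mathcal H(s,L)$. Moreover:

(i) for every $t$,
$$\sum_{t'}\Big|\operatorname{Cov}(X_t,X_{t'})-\int_{-\pi}^\pi e^{\mathrm i(t-t')\lambda}f\Big(\frac{t+t'-1}{2T},\lambda\Big)d\lambda\Big|^2\le\zeta^2;$$

(ii) $\operatorname{Var}F(X)\le L\,\mathbb E|\nabla F(X)|^2$ for all bounded smooth $F$;

(iii) for every $t_1$,
$$\sum_{t_2,t_3,t_4}\big(1+\max_i|t_i-t_1|\big)^{(2s_2-1)_+}\,|\operatorname{cum}(X_{t_1},\dots,X_{t_4})|\le L .$$

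For Gaussian $X$, condition (ii) bounds the operator norm of the covariance matrix, and (iii) is void. Condition (ii) also holds for Lipschitz images of independent Gaussian or Laplace variables. The model of [18] satisfies Assumption 4.1 with $s=(2,1)$ and $\zeta=O(T^{-1/2})$.

Let $\mathcal A_T(s,\rho)$ be the set of laws which satisfy Assumption 4.1 with $\zeta=LT^{-\kappa_0}/\log T$ for some $f$ with $\rho(f)\ge\rho$.

### 4.2. Power of the test

**Theorem 4.2.** *Let $1/s_1+1/s_2<4$ and $\beta_0(k)\le Lk^{-a}$ with $a>0$. For every $\varepsilon>0$ there is a constant $C_0$ such that, with*

$$
\rho_T=C_0\Big(\frac{\sqrt{\log\log T}}T\Big)^{\kappa_0}+T^{-\min(\kappa_1,\kappa_2)}(\log T)^{C_0},
$$

*the test has power at least $1-\varepsilon$ on $\mathcal A_T(s,\rho_T)$ for all large $T$. This holds uniformly for $s$ in compact subsets of the stated range.*

**Theorem 4.3.** *Let $s_1,s_2>0$ be arbitrary and let $\beta_0(k)\to0$. Fix $h\in\mathcal H(s,L)$ with $\rho(h)>0$. Suppose that Assumption 4.1 holds with $f=f_0+\delta_Th$ and $\zeta=LT^{-1/2}$, where $0<\delta_T\le1$ and $\delta_T\sqrt T\to\infty$. Then the power of the test tends to one.*

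### 4.3. Lower bounds

**Theorem 4.4.** *Let $1/s_1+1/s_2<4$, $a>0$ and $\kappa=\min(\kappa_0,\kappa_1,\kappa_2)$.*

*(a) For every $\varepsilon>0$ there is $c>0$ with the following property. If tests $\varphi_T$ have level $\alpha$ for all strictly stationary processes with $\beta(k)\le Lk^{-a}$, $k\ge1$, then*

$$\limsup_{T\to\infty}\ \inf_{P\in\mathcal A_T(s,\,cT^{-\kappa})}\mathbb E_P\varphi_T\le\alpha+\varepsilon .$$

*If $\kappa=\kappa_0$, it suffices that the level holds for standard Gaussian white noise.*

*(b) There is $c>0$ such that all tests with level $\alpha$ for standard Gaussian white noise satisfy*

$$\limsup_{T\to\infty}\ \inf_{\tau\in[1,2]}\ \inf_{P\in\mathcal A_T(\tau s,\ c(\sqrt{\log\log T}/T)^{\kappa_0(\tau s)})}\mathbb E_P\varphi_T\le\alpha .$$

*Here $\kappa_0(\tau s)$ is the exponent $\kappa_0$ for the smoothness $(\tau s_1,\tau s_2)$.*

**Remark 4.5.** Theorems 3.1, 4.2 and 4.4 identify $\kappa$ as the minimax exponent. If $\kappa_0<\min(\kappa_1,\kappa_2)$, the test has the exact adaptive rate. Validity for all stationary Gaussian processes and all sufficiently mixing processes then costs only a constant factor, compared with a null hypothesis consisting of white noise alone.

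All three regimes occur. For $s=(1/2,1)$ and $a=1/4,\ 1/2,\ 1$, the minimum is $\kappa_2,\ \kappa_1,\ \kappa_0$ respectively. As $a\to0$ we have $\kappa_2\to0$, so no polynomial rate is possible if the level is required for all stationary processes.

**Remark 4.6.** For the smoothness $s=(2,1)$ of [18], we have $\kappa=4/11$ if and only if $a\ge8/47$. Take $h=\delta\cos(2\pi m_1u)\cos(m_2\lambda)$ with integers $m_1\asymp\delta^{-1/2}$ and $m_2\asymp\delta^{-1}$. The Kolmogorov–Smirnov distance of [18] is then of order $\delta^{5/2}$. It falls below the $T^{-1/2}$ error of its estimator once $\delta=o(T^{-1/5})$. The present test detects these alternatives down to $\delta=T^{-4/11+o(1)}$.

**Remark 4.7.** The numerical constants were chosen to keep the proofs short. As they stand, the test can reject at the 5% level only for sample sizes in the millions. It shows what is achievable, and we make no claim about moderate samples. The range $1/s_1+1/s_2\ge4$ and the exact logarithmic factors in the regimes $\kappa_1,\kappa_2$ remain open.

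## Appendix: Proofs

### A.1. Proof of Theorem 3.1

Let $Y_j$ be independent symmetric variables, and let $G$ be an index set determined by the $|Y_j|$. Conditionally on the $|Y_j|$, Hoeffding's inequality gives

$$
P\Big(\sum_{j\in G}Y_j>x\Big(\sum_{j\in G}Y_j^2\Big)^{1/2}\Big)\le e^{-x^2/2}=\alpha_{M,K}. \tag{A.1}
$$

*Proof of (a).* We may assume that $\sigma^2=\mathbb EX_1^2>0$ and that a scale exists. Fix a centre and a scale. Let $X^{(b)}$ be the part of the spectral representation of $X-\mathbb EX$ carried by $\pm\Lambda_b$. These are independent, real, stationary Gaussian processes. A superscript $0$ indicates that $\hat f(B,b)$ is computed from $X^{(b)}$ instead of $X$.

The variable $V_k^0$ depends only on $X^{(2k-1)}$ and $X^{(2k)}$, so the $V_k^0$ are independent. Replacing $X_t^{(2k)}$ by $X^{(2k)}_{2t_0+1-t}$ preserves the joint law of all the processes and changes the sign of every $D^0_{i,2k}$. Hence $V^0_k$ is symmetric, and (A.1) applies to $V^0$.

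It remains to compare $V$ with $V^0$. Let $d$ and $d^0$ be the tapered Fourier sums of $X$ and $X^{(b)}$ at some $\lambda\in\Lambda_b^\circ$. The spectral measure of $X-X^{(b)}$, with the mean counted as an atom at zero, has mass at most $\sigma^2$. It is carried by points at distance at least $\pi/(8K)$ from $\lambda$. By (2.1), (2.2) and the Gaussian inequality $\mathbb E|Z|^4\le3(\mathbb E|Z|^2)^2$,

$$\|d\|_4,\ \|d^0\|_4\le N\sigma,\qquad\|d-d^0\|_4\le N\sigma e^{-q}.$$

Since $2\pi|w|^2\ge N$, this gives $\|\hat f\|_2,\|\hat f^0\|_2\le N\sigma^2$ and $\|\hat f-\hat f^0\|_2\le2N\sigma^2e^{-q}$. Therefore $\mathbb E|\xi_{jk}-\xi^0_{jk}|\le16N^2\sigma^4e^{-q}$, and

$$Z:=(1+\sqrt K)\sum_k|V_k-V_k^0|\quad\text{satisfies}\quad\mathbb EZ\le T^4\sigma^4e^{-q}.$$

Let $\Omega$ be the event that $|X_1|\ge\alpha\sigma/8$ and that $Z\le T^{-2}(\alpha\sigma/8)^4$ for all centres and scales. There are at most $T^2$ such combinations. A normal variable with second moment $\sigma^2$ has density at most $1/\sigma$ on $[-\sigma/8,\sigma/8]$. Thus

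$$P(\Omega^c)\le\alpha/4+T^8e^{-q}(8/\alpha)^4\le\alpha/2 .$$

Condition (F) forces $x<\sqrt K$, so on $\Omega$ it implies $\sum_kV_k^0>x|V^0|$. By (A.1), the probability that $\Omega$ occurs and a given centre is flagged is at most $\alpha/96$. Markov's inequality now bounds the rejection probability by $\alpha/2+32\alpha/96\le\alpha$. ∎

*Proof of (b).* Fix a centre and a scale. By successive applications of Berbee's coupling lemma [2], the $4J\le M$ blocks have independent copies, each of which differs from the original with probability at most $\beta(N)$. The copies are identically distributed. Let $U^*$ be computed from them.

The $U_j^*$ are independent. They are symmetric, because exchanging the copies of $B_{2j}^+$ and $B_{2j}^-$ changes the sign of $U^*_j$. The set $Q=\{j:U_j\ne U_j^*\}$ satisfies

$$P(\#Q>r)\le M\beta_0(N)/(r+1)\le\alpha_{M,K}.$$

Suppose from now on that $\#Q\le r$.

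Condition (T1) is impossible if $J\le2r$. Otherwise, let $G$ consist of all indices except those of the $2r$ largest $|U_j^*|$, with ties broken by index. At least $r$ indices $j\notin G\cup Q$ remain, and they satisfy $|U_j|=|U_j^*|\ge\max_G|U^*|$. Mapping $G\cap Q$ injectively into them shows that

$$\sum_{G}(U_j^*)^2\le|U|^2,\qquad\sum_{G\cap Q}|U_j^*|\le\mathrm{top}_r(U).$$

Since $\#(Q\cup G^c)\le3r$, we obtain

$$\sum_jU_j=\sum_GU_j^*-\sum_{G\cap Q}U_j^*+\sum_{Q\cup G^c}U_j\le\sum_GU_j^*+4\,\mathrm{top}_r(U).$$

Thus (T1) implies the event in (A.1) for $U^*$.

Changing one entry of $U$ changes the left side of (T2) by at most 3. So (T2) implies that the same count for $U^*$ exceeds $3x^2/2$ for some $\tau$. Condition on the $|U_j^*|$ and reveal the signs of the nonzero entries in order of decreasing size. The count is then a value of a random walk with equally likely steps $1$ and $-2$. Since $e^{1/3}+e^{-2/3}<2$, the exponential of one third of this walk is a supermartingale. By the maximal inequality, the walk exceeds $3x^2/2$ with probability at most $e^{-x^2/2}$.

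A given centre is therefore flagged with probability at most $\sum3\alpha_{M,K}\le\alpha/32$. Markov's inequality completes the proof. ∎

### A.2. Proof of Theorems 4.2 and 4.3

Write $\rho=\rho(f)$ and let $\ell\ge\rho$ be the Hölder radius of the time varying part of $f$. Thus $\ell=L$ and $\rho\ge\rho_T$ in Theorem 4.2, while $\ell=\delta_TL\asymp\rho\gg T^{-1/2}$ in Theorem 4.3. The constants $c,C>0$ never depend on $T$ or $C_0$. In Theorem 4.2, they and all $o(\cdot)$ terms are uniform over the alternative and locally uniform in $s$.

For $u_0\in[0,1]$ put $d=\min(u_0,1-u_0)$ and define, for $0\le v\le d$,

$$
g(v,\lambda)=f(u_0+v,\lambda)-f(u_0-v,\lambda),\qquad\phi(v)=\|g(v,\cdot)\|,\qquad\Phi(u_0)^2=\int_0^d\phi^2 .
$$

The function $f_0$ cancels in $g$, so $g$ has Hölder norms at most $2\ell$. Also $\Phi^2\le2\rho^2$.

We will repeatedly use the following fact. Let $y$ be a Hilbert space valued function on an interval $I$ which is uniformly within $C\ell|I|^\sigma$ of a polynomial of bounded degree. Let $\bar y_I$ be the root mean square of $\|y\|$ over $I$. Equivalence of norms on polynomials, applied coordinatewise, gives

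$$
\sup_I\|y\|\le C(\bar y_I+\ell|I|^\sigma),\qquad\|y(v)-y(v')\|\le C\Big(\frac{|v-v'|}{|I|}\bar y_I+\ell|I|^\sigma\Big). \tag{A.2}
$$

By Taylor's theorem this applies to $v\mapsto g(v,\cdot)$ with $\sigma=s_1$, and to $\lambda\mapsto g(v,\lambda)$ with $\sigma=s_2$. Put $\gamma_i=1/(2s_i+1)$ and assume $d\ge1/9$. Taking $|I|\asymp M^{\gamma_1-1}$ and $|I|\asymp K^{\gamma_2-1}$, respectively, we get

$$
\sup\phi^2\le CM^{1-\gamma_1}(\rho^2+\ell^2M^{-2s_1}),\qquad\sup_\lambda g(v,\lambda)^2\le CK^{1-\gamma_2}(\phi(v)^2+\ell^2K^{-2s_2}). \tag{A.3}
$$

Fix a centre $t_0$, let $u_0=t_0/T$, and fix a scale. Set $\eta=4N/T\asymp1/M$ and $I_j=[(j-1)\eta,j\eta]$, so that $J=\lfloor d/\eta\rfloor$. Define

$$\phi_j=\sup_{I_j}\phi,\qquad\omega_j=\sup_{v,v'\in I_j}\|g(v,\cdot)-g(v',\cdot)\| .$$

Let $\mu'_{jk}$ and $\mu''_{jk}$ be the means of the two factors of $\xi_{jk}$. Let $\mu'_j$ and $\mu''_j$ be the step functions of $\lambda$ which take these values on $\Lambda_{2k-1}\cup\Lambda_{2k}$. Finally put $y_j^2=\|\mu_j'\|^2+\|\mu_j''\|^2$.

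**Lemma A.1.** *Let $\mu\in\{\mu_j',\mu_j''\}$, $v\in I_j$, $m\in\mathbb N$ and $p\ge2$, and let $\mathcal S$ be any set of pairs $(j,k)$. Then*

$$\|\mu-g(v,\cdot)\|\le C\big(\omega_j+\phi_j/m+\ell(m/K)^{s_2}+\zeta+T^{-2}\big), \tag{A.4}$$

$$\sup|\mu|\le C\sup_{I_j\times[0,\pi]}|g|+C\sqrt K\zeta, \tag{A.5}$$

$$\frac1K\sum_k|\mathbb E\xi_{jk}-\mu'_{jk}\mu''_{jk}|\le e_N:=C\Big(\frac KN(\ell^2N^{-2s_2}+\zeta^2)+N^{-\max(1,2s_2)}+T^{-2}\Big), \tag{A.6}$$

$$\Big\|\sum_{\mathcal S}(\xi_{jk}-\mathbb E\xi_{jk})\Big\|_p^2\le Cp^8\sum_{\mathcal S}\Big(\frac KN(\mu_{jk}'^2+\mu_{jk}''^2)+\frac{K^2}{N^2}\Big). \tag{A.7}$$

*Proof.* We have $\hat f(B,b)=X_B^\top A_bX_B$ with $A_b=c_wWP_bW$. Here $W=\operatorname{diag}(w)$, $c_w\le CK/N$, and $P_b$ is the projection of rank $2n$ onto the frequencies $\pm\Lambda_b^\circ$. The $P_b$ are mutually orthogonal. Hence, for every matrix $\Xi$,

$$K^{-1}\sum_b(\operatorname{tr}A_b\Xi)^2\le C\|\Xi\|_F^2/N. \tag{A.8}$$

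Read $B_i^-$ in reverse order. For $i\in\{2j-1,2j\}$, Assumption 4.1(i) gives $\mathbb ED_{i,b}=\operatorname{tr}A_b(\Gamma+R)$, where $\|R\|_F^2\le4N\zeta^2$ and

$$\Gamma_{tt'}=\int_{-\pi}^\pi e^{\mathrm i(t-t')\lambda}g(v_{t+t'},\lambda)\,d\lambda$$

for certain points $v_{t+t'}\in I_j$.

*Proof of (A.4).* Let $\Gamma_v$ be the Toeplitz matrix in which all these points are replaced by $v$. Parseval's identity along the antidiagonals gives $\|\Gamma-\Gamma_v\|_F^2\le CN\omega_j^2$. By (A.8), the matrices $\Gamma-\Gamma_v$ and $R$ contribute at most $C(\omega_j+\zeta)$.

Next, $\operatorname{tr}A_b\Gamma_v=\int g(v,\lambda)G_b(\lambda)\,d\lambda$, where

$$G_b(\lambda)=(2\pi|w|^2n)^{-1}\sum_{\lambda'\in\Lambda_b^\circ}|\hat w(\lambda-\lambda')|^2$$

is a probability density. It is bounded by $CK$, by the discrete Parseval identity. Outside $\Lambda_b$ it is at most $T^{-2}$, by (2.2). The remaining error is therefore at most $CT^{-2}$ plus a constant times the $L_2$ distance between $g(v,\cdot)$ and its averages over the $K$ double bands.

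If $m\le K$, group the double bands into intervals containing between $m$ and $2m$ of them. Then (A.2) bounds this distance by $C(\phi_j/m+\ell(m/K)^{s_2})$. For $m>K$ the bound is trivial.

*Proof of (A.5).* By (A.8), $|\operatorname{tr}A_bR|\le C\sqrt K\zeta$. The term $\operatorname{tr}A_b\Gamma$ is the average over $\lambda'\in\Lambda_b^\circ$ of

$$\frac1{2\pi|w|^2}\sum_{l=2}^{2N}\int g(v_l,\lambda)Y_l(\lambda-\lambda')\,d\lambda,\qquad Y_l(\omega)=\sum_tw_tw_{l-t}e^{\mathrm i(2t-l)\omega}.$$

By (2.1), $\int|Y_l|^2(1+N^2\sin^2\omega)\,d\omega\le CN$. Since $\int(1+N^2\sin^2\omega)^{-1}d\omega\le C/N$, the Cauchy–Schwarz inequality gives $\int|Y_l|\le C$. This proves (A.5).

*Proof of (A.6).* The covariance of the two factors of $\xi_{jk}$ is a signed sum of four terms $\operatorname{Cov}(\hat f(B,2k-1),\hat f(B',2k))$, with blocks at distance more than $N$. With $\Xi=\operatorname{Cov}(X_B,X_{B'})$, each term equals

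$$2c_w^2\|P_{2k-1}W\Xi WP_{2k}\|_F^2$$

plus a sum of fourth cumulants. The entries of $A_b$ are $O(1/N)$, so by (iii) the cumulant sum is at most $CN^{-\max(1,2s_2)}$.

Write $\Xi=\Xi_0+\Xi_1$, where $\Xi_0$ is generated by $f_0$. Every frequency is at distance at least $\pi/(8K)$ from $\pm\Lambda^\circ_{2k-1}$ or from $\pm\Lambda^\circ_{2k}$. By (2.2), the entries of $P_{2k-1}W\Xi_0WP_{2k}$ in the Fourier basis are thus $O(Ne^{-q})$. They contribute $O(T^{-2})$.

By Jackson's theorem, the squared Fourier coefficients of the time varying part at lags beyond $N$ sum to at most $C\ell^2N^{-2s_2}$. Summing along antidiagonals,

$$\sum_k\|P_{2k-1}W\Xi_1WP_{2k}\|_F^2\le\|\Xi_1\|_F^2\le CN(\ell^2N^{-2s_2}+\zeta^2).$$

This proves (A.6).

*Proof of (A.7).* Condition (ii) implies $\|F-\mathbb EF\|_p\le Cp\,\||\nabla F|\|_p$ for locally Lipschitz $F$ and $p\ge2$ [13, Lemma 2.2]. Apply this first to linear forms and then to $\hat f$. It shows that $Z_{B,b}=P_bWX_B$ and $D_{i,b}$ satisfy

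$$\||Z_{B,b}|\|_{2p}\le Cp\sqrt{N/K},\qquad\|D_{i,b}\|_{2p}\le|\mathbb ED_{i,b}|+Cp^2\sqrt{K/N}.$$

On a block $B$, the gradient of $\sum_{\mathcal S}\xi_{jk}$ is $2c_wW\sum\pm D\,Z_{B,b}$. The sum runs over the factors which involve $B$, and $D$ denotes the other factor of the same product. The vectors $Z_{B,b}$ are orthogonal for different $b$. So the squared norm of the full gradient is at most $C(K/N)^2\sum D^2|Z_{B,b}|^2$, with four terms for each pair in $\mathcal S$. The inequalities of Minkowski and Hölder give (A.7). ∎

**Step 1: many centres are informative.** For every $u'$ we have $\int_0^1\|f(u,\cdot)-f(u',\cdot)\|^2du\ge\rho^2$. Using only $u'\in[1/4,3/4]$,

$$\int_{1/8}^{7/8}\Phi^2=\frac14\iint_{1/4\le u+u'\le7/4}\|f(u,\cdot)-f(u',\cdot)\|^2\,du\,du'\ge\frac{\rho^2}8 .$$

As $\Phi^2\le2\rho^2$, the set $\{u\in[1/8,7/8]:\Phi(u)^2\ge\rho^2/24\}$ has measure at least $3/64$. Over a distance $1/T$, the function $\Phi$ changes by at most $C\ell T^{-\min(s_1,1/2)}=o(\rho)$. Hence, for large $T$, at least $3T/64$ centres satisfy

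$$d\ge1/9,\qquad\Phi(u_0)\ge\rho/5. \tag{A.9}$$

The test rejects if two thirds of these centres are flagged. By Markov's inequality, it suffices to show that each of them is flagged with probability at least $1-\varepsilon/3$. Fix one.

**Step 2: conditions (F) and (T1) apart from the trimming term.** Let $z=C_1\ell/\rho\ge C_1$, with $C_1$ chosen below. Let $M$ and $K$ be the smallest powers of two exceeding $z^{1/s_1}$ and $z^{1/s_2}$. Then $x^2\le C\log\log z$.

In Theorem 4.3, $z$ is constant. In Theorem 4.2, we have $\kappa_0(1/s_1+1/s_2)<1$, so $N/K\ge T^c$. In both cases $(M,K)$ is a scale for large $T$, and

$$x(\zeta+T^{-2})=o(\rho),\qquad xe_N=o(\rho^2).$$

Partition $[0,d]$ into *windows*, each made of between $m$ and $2m$ consecutive intervals $I_j$. Add the remainder $[J\eta,d]$ to the last window. For $I_j$ in a window $I$, (A.2) gives

$$\phi_j\le C\big(\bar\phi_I+\ell(m\eta)^{s_1}\big),\qquad\omega_j\le C\big(\bar\phi_I/m+\ell(m\eta)^{s_1}\big), \tag{A.10}$$

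where $\bar\phi_I$ is the root mean square of $\phi$ on $I$. The first bound also holds for $\phi$ on the remainder.

Combine (A.10) with (A.4), with $\sum_I|I|\bar\phi_I^2\le2\rho^2$ and with $\ell M^{-s_1},\ell K^{-s_2}\le\rho/C_1$. This yields

$$\sum_j\int_{I_j}\|\mu'_j-g(v,\cdot)\|^2dv+\int_{J\eta}^d\phi^2\le\Big(\frac Cm+\frac{C(m)}{C_1^2}+o(1)\Big)\rho^2,$$

and the same bound for $\mu''_j$. Choose first $m$ and then $C_1$ large. Then $1/10\le J\eta\le1/2$, and the grand mean $S=J^{-1}\sum_jU_j=K^{-1}\sum_kV_k$ satisfies, by (A.6) and (A.9),

$$\mathbb ES\ge\rho^2/16 .$$

We also obtain $J^{-1}\sum_j(y_j^2+\phi_j^2)\le C\rho^2$. Moreover, (A.4) with $m=1$ gives $y_j\le C(\phi_j+\rho)$.

Next we bound the norms of the mean vectors, using $\sum a_i^2\le\max a_i\sum a_i$ for $a_i\ge0$. By (A.6) and (A.3),

$$J^{-1}|\mathbb EU|\le C\rho\,(\max_jy_j^2/J)^{1/2}+e_N\le C\rho^2M^{-\gamma_1/2}+e_N .$$

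By (A.5) and (A.3), $J^{-1}\sum_j(\mu_{jk}'^2+\mu_{jk}''^2)\le CK^{1-\gamma_2}\rho^2+CK\zeta^2$ for every $k$. Hence

$$K^{-1}|\mathbb EV|\le C\rho^2K^{-\gamma_2/2}+C\rho\zeta+e_N .$$

Since $xz^{-c}\to0$ as $z\to\infty$, we can enlarge $C_1$ so that both bounds are below $\rho^2/(200x)$ for large $T$. From now on $C_1$ is fixed, and constants may depend on it.

By (A.7) with $p=2$,

$$\operatorname{Var}S+J^{-2}\mathbb E|U-\mathbb EU|^2+K^{-2}\mathbb E|V-\mathbb EV|^2\le C\Big(\frac{\rho^2}T+\frac{MK}{T^2}\Big).$$

Chebyshev's inequality shows that

$$S\ge\rho^2/20,\qquad x|U|/J\le\rho^2/100,\qquad x|V|/K\le\rho^2/100 \tag{A.11}$$

outside an event of probability at most $Cx^2\{(T\rho^2)^{-1}+MK(T\rho^2)^{-2}\}$. This probability tends to zero in Theorem 4.3. In Theorem 4.2 it is at most $CC_0^{-2/\kappa_0}+o(1)$, which is below $\varepsilon/4$ for large $C_0$.

Because $T^{-2}\max_tX_t^4=O_P(1/T)=o_P(\rho^2)$, (A.11) implies (F), except on an event of vanishing probability. It implies (T1) provided that

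$$\mathrm{top}_r(U)/J<\rho^2/100. \tag{A.12}$$

In Theorem 4.3 the pair $(M,K)$ is fixed, so $r=0$ for large $T$. That theorem is proved.

**Step 3: the trimming term.** We continue in the setting of Theorem 4.2. Keep $K\asymp\rho^{-1/s_2}$ fixed, and write $N_0\asymp T\rho^{1/s_1}$ for the block length of Step 2. At every scale,

$$r\eta\le\vartheta(N):=CN^{-a}\log^4T .$$

Apply (A.7) to each $U_j$ with $p=\log T$. With probability at least $1-1/T$, simultaneously for all $j$ and $M$,

$$|U_j-\mathbb EU_j|\le C\log^4T\Big(\frac{y_j}{\sqrt N}+\frac{\sqrt K}N\Big)\le\frac{y_j^2}4+\nu(N),\qquad\nu(N):=\frac{C\sqrt K\log^8T}N. \tag{A.13}$$

We work on this event. Put $\vartheta_0=\vartheta(N_0)$ and $\nu_0=\nu(N_0)$. Then $\vartheta_0\le T^{-c}$, and for large $C_0$

$$\frac{\vartheta_0\nu_0}{\rho^2}\le C\log^{12}T\,\Big(\frac{T^{-\kappa_1}}\rho\Big)^{(1+a)/\kappa_1}\to0. \tag{A.14}$$

At the scale of Step 2, the bounds (A.6), (A.13) and (A.2) give

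$$|U_j|\le C\eta^{-1}\int_{I_j}\phi^2+C\rho^2+\nu_0 .$$

Therefore

$$\mathrm{top}_r(U)/J\le C\sup_{|F|\le\vartheta_0}\int_F\phi^2+o(\rho^2),$$

where $|F|$ is Lebesgue measure. So there is a constant $c_1>0$ such that (A.12) holds, unless $\int_F\phi^2\ge2c_1\rho^2$ for some set $F$ with $|F|\le\vartheta_0$. In this remaining, deterministic case we verify (T2) at a coarser scale.

**Step 4: concentrated alternatives.** Put $A_0=\rho\sqrt{c_1/\vartheta_0}\ge T^c\rho$. Then $\int\phi^2\,1\{\phi\ge A_0\}\ge c_1\rho^2$. Split the range of $\phi$ above $A_0$ into $O(\log T)$ dyadic intervals. This produces a level $A$ with

$$H:=|\{\phi\ge A\}|\ge\frac{c\rho^2}{A^2\log T},\qquad A_0\le A\le C\rho^{2s_1/(2s_1+1)}. \tag{A.15}$$

The upper bound on $A$ is (A.3) at the scale of Step 2.

Let $m=\lceil\log^2T\rceil$ and choose a new $M$ such that $\eta\asymp m^{-1}(A/\log T)^{1/s_1}$. The new block length is at least $N_0$, so $(M,K)$ is a scale. Form windows as before, and call a window $I$ *high* if $\bar\phi_I>A\log T$. The high windows have total length at most $2\rho^2/(A\log T)^2=o(H)$.

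Let $I_j$ lie in a window which is not high. By (A.10) and (A.4), both $\mu_j'$ and $\mu_j''$ are within $o(A)$ of $g(v,\cdot)$, for every $v\in I_j$. Also $e_N+\nu(N)=o(A^2)$, by (A.14). Since

$$\langle\mu_j',\mu_j''\rangle=\tfrac12y_j^2-\tfrac12\|\mu_j'-\mu_j''\|^2,$$

the bounds (A.6) and (A.13) give $U_j\ge y_j^2/4-o(A^2)$. Thus $U_j>-A^2/4$. If $I_j$ meets $\{\phi\ge A\}$, then $y_j^2\ge(2-o(1))A^2$, and so $U_j\ge A^2/4$.

With $\tau=A^2/4$, the left side of (T2) is therefore at least $(1-o(1))H/\eta-1$. By (A.15), $H\ge cA^{1/s_1}/\log T$. Hence $H/\eta\ge c\log T$, which dominates $x^2=O(\log\log T)$. Finally,

$$\frac{r\eta}H\le(\log T)^C\,T^{-a}A^{2-a/s_1}\rho^{-2}.$$

The right side is monotone in $A$, so it suffices to examine the two endpoints in (A.15).

- At $A=A_0$, use $(T\rho^{1/s_1})^{-a}\le C\vartheta_0$. The bound becomes $(\log T)^C(\rho/A_0)^{a/s_1}$, which tends to zero.
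- At the upper endpoint, the bound is $(\log T)^C(T^{-\kappa_2}/\rho)^{a/\kappa_2}$, which tends to zero for large $C_0$.

Thus $r=o(H/\eta)$, and (T2) holds. This completes the proof of Theorem 4.2. ∎

### A.3. Proof of Theorem 4.4

**Perturbations of white noise.** In this subsection $N$ and $K$ are integers with $8\le8K\le N\le T$. Put $K'=2K+1$ and

$$F(\lambda)=\Big(\frac{\sin(K'\lambda/2)}{K'\sin(\lambda/2)}\Big)^2,\qquad\psi_\theta(\lambda)=\sum_{k=1}^K\theta_k\Big\{F\Big(\lambda-\frac{2\pi k}{K'}\Big)+F\Big(\lambda+\frac{2\pi k}{K'}\Big)\Big\}.$$

The function $\psi_\theta$ is an even trigonometric polynomial of degree at most $2K$. The $K'$ translates of $F$ sum to one, so $|\psi_\theta|\le\max_k|\theta_k|$ and $\|\psi_\theta\|^2\le C|\theta|^2/K$. If $\theta$ is a vector of signs, then $\psi_\theta(2\pi k/K')=\pm1$, and Bernstein's inequality gives $\|\psi_\theta\|\ge c$.

Fix a smooth function $\chi\not\equiv0$ supported in $[1/4,3/4]$. For disjoint blocks $\{t_j+1,\dots,t_j+N\}$ and sign vectors $\theta_j$, define

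$$f(u,\lambda)=\frac1{2\pi}\Big\{1+\delta\sum_j\chi\Big(\frac{uT-t_j}N\Big)\psi_{\theta_j}(\lambda)\Big\}. \tag{A.16}$$

The integrals in Assumption 4.1(i) form a matrix $I+\Delta_\theta$. Since $K\le N/8$, the matrix $\Delta_\theta$ is block diagonal with respect to the given blocks.

Writing $\chi$ as a Fourier integral represents each block of $\Delta_\theta$ as an integral of Toeplitz matrices, multiplied on both sides by diagonal unitary matrices. Hence $\|\Delta_\theta\|_{op}\le C\delta$. For arbitrary real coefficients, Parseval's identity gives $\|\Delta_\theta\|_F^2\le C\delta^2(N/K)|\theta|^2$.

Suppose that

$$\delta\le c\min\{(N/T)^{s_1},K^{-s_2}\}. \tag{A.17}$$

Then $\mathcal N(0,I+\Delta_\theta)$ satisfies Assumption 4.1 with $\zeta=0$. If $n_0$ of the blocks lie within the sample, then

$$\rho(f)^2\ge c\,\delta^2n_0N/T, \tag{A.18}$$

because on each block the best approximation by a function of $\lambda$ alone leaves a fixed fraction of the energy.

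Now let all blocks lie in $\{1,\dots,n\}$, and let $P_0=\mathcal N(0,I_n)$. Let $Q$ be the mixture of the laws $\mathcal N(0,I_n+\Delta_\theta)$ over all $D$ signs, taken independent and uniform. Let $Q'$ be a second such mixture, with its own blocks and parameters and with $D'\le D$. We claim that, for small $\delta$ and $\delta'$,

$$\int\frac{dQ}{dP_0}\frac{dQ'}{dP_0}\,dP_0=\mathbb E\det(I-\Delta_\theta\Delta'_{\theta'})^{-1/2}\le\exp\big(C\delta^2\delta'^2n^2/D\big). \tag{A.19}$$

The equality is a Gaussian integral. The logarithm of $\det(I-\Delta_\theta\Delta'_{\theta'})^{-1/2}$ is at most $\frac12\operatorname{tr}\Delta_\theta\Delta'_{\theta'}+Cn\delta^2\delta'^2$, and $n\le n^2/D$. Given $\theta'$, the trace equals $\langle\theta,y\rangle$ for a vector $y$ with

$$|y|^2\le C\delta^2(n/D)\|\Delta'_{\theta'}\|_F^2\le C\delta^2\delta'^2n^2/D .$$

Since $\mathbb Ee^{\langle\theta,y\rangle/2}\le e^{|y|^2/8}$, the claim follows.

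**Part (a) for $\kappa=\kappa_0$.** Take $n=T$ and $\lfloor T/N\rfloor$ adjacent blocks, with

$$T/N\asymp T^{\kappa_0/s_1},\qquad K\asymp T^{\kappa_0/s_2},\qquad\delta=c_0T^{-\kappa_0}.$$

Then $K/N\to0$, condition (A.17) holds for small $c_0$, and $\rho(f)\ge c\delta$. By (A.19), the $\chi^2$ divergence of $Q$ from $P_0$ is at most $\exp(Cc_0^4)-1$. For small $c_0$, every level $\alpha$ test thus has average power at most $\alpha+\varepsilon$.

**Part (b).** Repeat this construction for $\lceil\sqrt{\log T}\rceil$ equally spaced values of $\tau\in[1,2]$. Use the smoothness $\tau s$, and replace $T$ by $T/\sqrt{\log\log T}$ in the powers which define $T/N$, $K$ and $\delta$. Then

$$\delta_\tau^2T\asymp c_0^2\sqrt{D_\tau\log\log T}.$$

Distinct $D_\tau$ differ by a factor of at least $\exp(c\sqrt{\log T})$. So (A.19) is at most $(\log T)^{Cc_0^4}$ for equal values of $\tau$, and at most $1+o(1)$ for distinct values. For small $c_0$, the $\chi^2$ divergence from $P_0$ of the average of these mixtures tends to zero. This proves (b).

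**A stationary process which imitates the alternative.** Let $0<p\le1$, and let $(\iota_t)_{t\in\mathbb Z}$ be independent Bernoulli variables with mean $p/N$. Call $t$ a *start* if $\iota_t=1$ and $\iota_{t'}=0$ whenever $0<|t-t'|<N$. The blocks $\{t+1,\dots,t+N\}$ which follow the starts are disjoint. Fill them independently according to the single-block mixture $Q$ on $\mathbb R^N$. Fill all other positions with independent standard normal variables.

The resulting process $X$ is strictly stationary, and $\beta(k)=0$ for $k\ge3N$. By (A.19) with $n=N$ and $D=K$, the total variation distance between $Q$ and $\mathcal N(0,I_N)$ is at most

$$\epsilon_Q=\min\{1,\ C\delta^2N/\sqrt K\}.$$

Replace the blocks with starts in $[-2N,2N]$ by white noise. Their expected number is at most $5p$, so this changes the law of $X$ by at most $5p\epsilon_Q$. After the replacement, $(X_t)_{t\le0}$ and $(X_t)_{t\ge1}$ are independent. Hence $\beta(k)\le15p\epsilon_Q$ for all $k$. The process belongs to the null hypothesis as soon as

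$$15p\,\epsilon_Q\le L(3N)^{-a}. \tag{A.20}$$

Given the starts and the signs, $(X_1,\dots,X_T)$ is Gaussian and corresponds to a function of the form (A.16). Let $N\le T/2$. The number $n_0$ of starts in $\{0,\dots,T-N\}$ has mean at least $cpT/N$. Its variance is at most $CpT/N$, because the start indicators are independent at distances of $2N$ or more.

By (A.18) and Chebyshev's inequality, under (A.17) the conditional law belongs to $\mathcal A_T(s,c\delta\sqrt p)$ with probability at least $1-CN/(pT)$. Consequently, every level $\alpha$ test satisfies

$$\Big(1-\frac{CN}{pT}\Big)\inf_{P\in\mathcal A_T(s,\,c\delta\sqrt p)}\mathbb E_P\varphi_T\le\alpha. \tag{A.21}$$

**Part (a) for $\kappa=\kappa_1$.** Take

$$p=1,\qquad T/N\asymp T^{\kappa_1/s_1},\qquad K\asymp T^{\kappa_1/s_2},\qquad\delta=c_0T^{-\kappa_1}.$$

Since $\kappa_1\le\kappa_0$, we have $K/N\to0$. The definition of $\kappa_1$ gives $\delta^2N/\sqrt K\asymp c_0^2N^{-a}$. So (A.17) and (A.20) hold for small $c_0$. As $N/T\to0$, (A.21) gives the assertion.

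**Part (a) for $\kappa=\kappa_2$.** Take

$$K=1,\qquad p=C_2N/T,\qquad N=\lfloor c_2T^{1/(1+a)}\rfloor,\qquad\delta=c_0(N/T)^{s_1}.$$

First choose $C_2$ so large that the prefactor in (A.21) exceeds $\alpha/(\alpha+\varepsilon)$. Then choose $c_2$ so small that (A.20) holds with $\epsilon_Q\le1$, and $c_0$ so small that (A.17) holds. Since $\delta\sqrt p\asymp(N/T)^{s_1+1/2}\asymp T^{-\kappa_2}$, the assertion follows from (A.21). ∎
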